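\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\defn}[1]{{\color{blue}\emph{#1}}}

\title{On the number of Latin hypercubes of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Latin hypercubes of order $n$ and dimension $d$ are the integral vertices of the higher Birkhoff polytope $\Omega_n^{(d)}$. Their number is well understood for fixed $d$, but for fixed $n\ge5$ and growing $d$ the asymptotics of its logarithm has been an open problem. We solve it for every even $n$: the number is $2^{(1+o(1))(n/2)^d}$, and almost every such hypercube is almost exactly tiled by subcubes of order $2$. For odd $n$ we prove an upper bound of the same form with a smaller constant. The proof combines a description of certain faces of $\Omega_n^{(d)}$ by graphs, resembling that in Hille (2003) and Dugan (2024), with the random orderings of Linial--Luria (2014). We also show that the logarithm of the number of all vertices of $\Omega_n^{(d)}$ is $(n-1)^d$ up to a factor polynomial in $d$, which determines the growth rate in a problem of Potapov--Taranenko (2024).
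\end{abstract}

\maketitle

\section{Introduction}

The higher Birkhoff polytope $\Omega_n^{(d)}$ consists of the nonnegative arrays indexed by $[n]^{d+1}$ in which every axis-parallel line sums to $1$ \cite{LLvert}. For $d=1$ it is the polytope of doubly stochastic matrices. Its integral points are the \emph{Latin hypercubes} of order $n$ and dimension $d$, also studied as $d$-ary quasigroups, as $d$-dimensional permutations, and as MDS codes of distance $2$. We write $L(n,d)$ for their number. When $d$ is fixed and $n\to\infty$, the upper bound of Linial--Luria \cite{LLperm} and the lower bound of Keevash \cite{Keevash} give $L(n,d)=((1+o(1))n/e^d)^{n^d}$.

Much less is known when the order is fixed and the dimension grows. One has $L(2,d)=2$ and $L(3,d)=3\cdot2^d$, and Potapov--Krotov \cite{PK4} proved that $L(4,d)\sim3^{d+1}2^{2^d+1}$. For $n\ge5$, the bounds of Krotov--Potapov--Sokolova \cite{KPS} and Potapov--Krotov \cite{PK} are
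\begin{equation}\label{eq::old}
c_n(n-2)^d\ \ge\ \log_2L(n,d)\ \ge\
\begin{cases}
(n/2)^d&\text{for even $n$,}\\
\bigl((n-1)(n-3)/4\bigr)^{d/2}&\text{for odd $n\ge7$,}
\end{cases}
\end{equation}
with a lower bound of order $3^{d/3}$ for $n=5$. The inequality behind the upper bound of \cite{LLperm} is valid for all $n$ and $d$, and it can be evaluated at fixed $n$ to give
\begin{equation}\label{eq::LL}
\log_2L(n,d)\le(n-1)(n/2)^d
\end{equation}
(see Corollary~\ref{cor::LL}). We have not seen this consequence recorded, but we regard it as belonging to \cite{LLperm}. It leaves a factor $n-1$ in the logarithm, and Example~\ref{ex::linear} shows why the argument loses this factor.

In this paper we close the gap for all even orders.

\begin{restatable*}{Thm}{MainResult}\label{thm::main}
Fix $n\ge3$. There is a constant $c=c(n)>0$ such that the following hold as $d\to\infty$.
\begin{enumerate}
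\item[(a)] If $n$ is even, then $\log_2L(n,d)=\bigl(1+O(e^{-cd})\bigr)(n/2)^d$.
\item[(b)] If $n$ is odd, then $\log_2L(n,d)\le\bigl(1-\frac{2}{3n^2(n-1)}+O(e^{-cd})\bigr)(n/2)^d$.
\end{enumerate}
\end{restatable*}

To our knowledge, part (a) is the first determination of the asymptotics of $\log L(n,d)$ for any fixed $n\ge5$. For odd $n\ge5$ we improve the upper bound but do not determine the growth rate.

Both parts follow from a stability theorem. View a Latin hypercube as a set $M\subseteq[n]^{d+1}$ of $n^d$ points. A \emph{subcube} of $M$ is a product of $d+1$ two-element sets on which $M$ restricts to a Latin hypercube of order $2$. For $d=2$ these are the intercalates of a Latin square.

\begin{restatable*}{Thm}{Stability}\label{thm::stability}
Fix $n\ge3$ and put $\rho=2/(n(n-1))$. There are constants $C,c>0$, depending only on $n$, with the following property. For all $d\ge1$ and $0\le\delta\le1$, the number of Latin hypercubes $M\subseteq[n]^{d+1}$ in which at least $\delta n^d$ points of $M$ fail to lie in exactly one subcube of $M$ is at most
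\[
2^{\,(1-\rho\delta/3+Ce^{-cd})(n/2)^d}.
\]
\end{restatable*}

In particular, we can describe a typical Latin hypercube of even order.

\begin{restatable*}{Cor}{Typical}\label{cor::typical}
Fix an even $n\ge4$, and let $M$ be a uniformly random Latin hypercube of order $n$ and dimension $d$. There is $c=c(n)>0$ such that, with probability tending to $1$ as $d\to\infty$, all but an $O(e^{-cd})$ fraction of the points of $M$ lie in exactly one subcube, and $M$ has $(1+O(e^{-cd}))(n/2)^d$ subcubes.
\end{restatable*}

Our description of faces resembles the approach of Dugan \cite{Dugan} to flow polytopes, among them the Chan--Robbins--Yuen face of the Birkhoff polytope. There a theorem of Hille \cite{Hille} replaces each face by the graph that supports it and the dimension of the face by a Betti number, after which the graphs are counted by a sieve. We consider the face of $\Omega_n^{(d)}$ spanned by two Latin hypercubes. That face is a cube, and its dimension is the number of components of a graph (Lemma~\ref{lem::cube}). A single such face gives the lower bound in Theorem~\ref{thm::main}(a), and the faces spanned by two parallel layers control the upper bound.

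For the upper bound we reveal the cells in a random lexicographic order, as in \cite{LLperm}, which builds on \cite{Radhakrishnan}. Switching components between two layers is a standard tool for quasigroups and is used in \cite{PK}. Two steps are new. First, we show that nearly every choice that remains at a cell forces a large box to be switched (Lemma~\ref{lem::forcing}). Second, we show that boxes which overlap many others can all be frozen at negligible cost (Lemma~\ref{lem::pin}). The device of recording a small certificate before counting goes back at least to Kleitman--Winston \cite{KW}.

Finally, $\Omega_n^{(d)}$ has many vertices that are not integral; see \cite{LLvert,LLT} for $d=2$. Let $V(n,d)$ be the number of all vertices. Potapov--Taranenko \cite{PT} ask for its asymptotics at fixed $n$. They show that $\log V(n,d)=O(d(n-1)^d)$ and that $\log V(3,d)$ is at least of order $2^{0.047d}$, while for $n\ge4$ their lower bounds come from counting Latin hypercubes. A short Gaussian argument of the kind used in \cite{FLM,Barvinok} shows that their upper bound has the right base.

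\begin{restatable*}{Thm}{AllVertices}\label{thm::vertices}
Let $n\ge3$ and suppose that $m=(n-1)^{d+1}\ge32$. Then
\[
\frac{m}{64\,n\ln(4n^{d+1})}\ \le\ \ln V(n,d)\ \le\ m\Bigl(1+(d+1)\ln\frac{n}{n-1}\Bigr).
\]
In particular, $(\ln V(n,d))^{1/d}\to n-1$ as $d\to\infty$ for every fixed $n\ge3$.
\end{restatable*}

Section~\ref{sect::background} introduces the faces and boxes that we use. In Section~\ref{sect::upper} we develop the upper bound and prove Theorem~\ref{thm::stability}. Section~\ref{sect::parity} specializes it to even and odd orders, and Section~\ref{sect::vertices} treats the non-integral vertices. Section~\ref{sect::final} lists open problems.

\section{Background}\label{sect::background}

This section fixes notation and proves the elementary facts needed later.

\subsection{Latin hypercubes}

A \defn{point} is an element $x=(x_0,x_1,\dots,x_d)$ of $[n]^{d+1}$, where $[n]=\{1,\dots,n\}$. A \defn{line in direction $i$}, or $i$-line, is a set of $n$ points that differ only in coordinate $i$.

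\begin{Def}
A \defn{Latin hypercube} of order $n$ and dimension $d\ge0$ is a set $M\subseteq[n]^{d+1}$ that meets every line exactly once.
\end{Def}

The indicator arrays of Latin hypercubes are the integral points of $\Omega_n^{(d)}$. They are vertices because $\Omega_n^{(d)}$ lies in the unit cube. We single out coordinate $0$ and call $\bar x=(x_1,\dots,x_d)$ the \defn{cell} of $x$. Thus $M$ has exactly one point over each cell, and $|M|=n^d$. For a point $u\notin M$ and $0\le i\le d$, we write $y_i(u)$ for the $i$th coordinate of the point of $M$ on the $i$-line through $u$. Note that $y_i(u)\ne u_i$.

Fixing the coordinates $x_1,\dots,x_i$ and then deleting them produces a \defn{layer} of $M$, which is a Latin hypercube of dimension $d-i$ in the coordinates $0,i+1,\dots,d$. If $x_1,\dots,x_{i-1}$ are kept fixed and $x_i$ runs over $[n]$, the resulting $n$ layers partition $[n]^{d-i+1}$, since each $i$-line meets $M$ once.

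\subsection{Faces and graphs}

Every face of $\Omega_n^{(d)}$ is obtained by restricting the support of the array. For flow polytopes, Hille's theorem \cite{Hille} computes the dimension of such a face as the first Betti number of the supporting graph. We need an analogue for supports that have at most two points on each line.

\begin{Def}
For Latin hypercubes $A$ and $A^*$ of the same order and dimension, $G(A,A^*)$ is the graph on the symmetric difference $A\sd A^*$ in which two points are adjacent when they lie on a common line. We write $\beta_0$ for the number of connected components of a graph.
\end{Def}

The same graph is used in \cite{LLvert} to recognize half-integral vertices.

\begin{Lem}\label{lem::cube}
Every vertex of $G(A,A^*)$ has exactly one neighbor in each direction, and every edge joins a point of $A$ to a point of $A^*$. The face of $\Omega_n^{(d)}$ formed by the arrays supported on $A\cup A^*$ is a cube of dimension $\beta_0(G(A,A^*))$. The Latin hypercubes contained in $A\cup A^*$ are exactly the sets $A\sd U$, where $U$ is a union of components.
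\end{Lem}

\begin{proof}
A line meets $A\cup A^*$ either in a single point of $A\cap A^*$, or in one point of $A\setminus A^*$ and one point of $A^*\setminus A$. This gives the first assertion. It also shows that a nonnegative array supported on $A\cup A^*$ lies in $\Omega_n^{(d)}$ if and only if it equals $1$ on $A\cap A^*$ and its two values on each edge sum to $1$. On each component the array therefore equals some $\lambda\in[0,1]$ on $A^*$ and $1-\lambda$ on $A$, and the parameters $\lambda$ of different components are independent. The array is integral exactly when every $\lambda$ is $0$ or $1$.
\end{proof}

\subsection{Boxes}

\begin{Def}
A \defn{box} is a product $B=B_0\times\dots\times B_d\subseteq[n]^{d+1}$ with $|B_0|=2$ and $|B_j|\in\{1,2\}$ for all $j$. Its set of \defn{directions} is $I(B)=\{j:|B_j|=2\}$, and its \defn{codimension} is $d+1-|I(B)|$. We call $B$ a \defn{box of $M$} if every line that meets $B$ and has its direction in $I(B)$ has its point of $M$ inside $B$. A \defn{subcube} of $M$ is a box of $M$ of codimension $0$.
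\end{Def}

If $B$ is a box of $M$ of codimension $k$, then $B\cap M$ is one of the two parity classes of $B$. Hence $B\cap M$ and $B\setminus M$ each have $2^{d-k}$ points, and the $0$-lines match these two sets with each other.

\begin{Lem}\label{lem::boxes}
Let $M$ be a Latin hypercube.
\begin{enumerate}
\item[(a)] A box $B$ of $M$ is determined by $I(B)$ together with any one point of $B\setminus M$.
\item[(b)] If two boxes $B,B'$ of $M$ share a point $z\in M$ and $B_0\ne B'_0$, then $B\cap B'=\{z\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $u\in B\setminus M$, then $B_j=\{u_j,y_j(u)\}$ for $j\in I(B)$ and $B_j=\{u_j\}$ otherwise. This proves (a).

In (b) we have $B_0\cap B_0'=\{z_0\}$. Suppose that $B_j\cap B'_j$ has two elements for some $j\ge1$. Changing the $j$th coordinate of $z$ to the other element gives a point $x\in B\cap B'$ with $x\notin M$ and $x_0=z_0$. The point of $M$ on the $0$-line through $x$ lies in both boxes, so $y_0(x)\in B_0\cap B'_0$. This contradicts $y_0(x)\ne x_0$. Hence $B_j\cap B_j'=\{z_j\}$ for every $j$.
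\end{proof}

\begin{remark}
\textbf{Conventions.} From now on $n\ge3$, $d\ge1$ and $\rho=2/(n(n-1))$, so that $\rho\le1/3$. Implied constants may depend on $n$, but not on $d$.
\end{remark}

\section{Upper bounds for $L(n,d)$}\label{sect::upper}

We reach Theorem~\ref{thm::stability} in three steps. We first bound the size of a family of Latin hypercubes by a sum of probabilities, then identify the events that carry almost all of this sum, and finally remove the contribution of overlapping boxes.

\subsection{Bounds as sums over open points}

Let $\sigma=(\sigma_1,\dots,\sigma_d)$ be independent, uniformly random linear orders on $[n]$. Order the cells lexicographically, using $\sigma_i$ in coordinate $i$ and treating coordinate $1$ as the most significant. All probabilities in this subsection and the next refer to $\sigma$.

\begin{Def}
Let $\cF$ be a family of Latin hypercubes, let $M\in\cF$ and let $u\notin M$. A \defn{witness} for $u$ is a member $M'\in\cF$ that contains $u$ and has the same point as $M$ over every cell preceding $\bar u$. The point $u$ is \defn{open} for $M$ if it has a witness.
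\end{Def}

\begin{Lem}\label{lem::sieve}
For every nonempty family $\cF$,
\[
\log_2|\cF|\le\max_{M\in\cF}\ \sum_{u\notin M}\PP(u\text{ is open for }M).
\]
\end{Lem}

\begin{proof}
Fix $\sigma$ and build a random member of $\cF$ by going through the cells in order. At each cell, choose uniformly among those points over it that lie, together with all earlier choices, in some member of $\cF$. Let $k_\alpha$ be the number of points over the cell $\alpha$ that are open for $M$, and let $r(M,\sigma)=\sum_\alpha k_\alpha$. The procedure produces $M$ with probability $\prod_\alpha(1+k_\alpha)^{-1}\ge2^{-r(M,\sigma)}$. Therefore $\sum_{M\in\cF}2^{-r(M,\sigma)}\le1$. Averaging over $\sigma$ and using convexity gives $\sum_{M\in\cF}2^{-\EE\,r(M,\sigma)}\le1$, and the claim follows.
\end{proof}

\begin{Lem}\label{lem::basic}
If $u$ is open for $M$, then $u_i$ precedes $y_i(u)$ in $\sigma_i$ for every $1\le i\le d$. In particular, $\PP(u\text{ is open for }M)\le2^{-d}$.
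\end{Lem}

\begin{proof}
Let $z$ be the point of $M$ on the $i$-line through $u$. A witness contains $u$, so it does not contain $z$. Hence $\bar z$ does not precede $\bar u$. The two cells differ only in coordinate $i$, where they have the entries $y_i(u)$ and $u_i$. The $d$ resulting events are independent, and each has probability $1/2$.
\end{proof}

There are $(n-1)n^d$ points outside $M$, so we obtain \eqref{eq::LL}.

\begin{Cor}[implicit in \cite{LLperm}]\label{cor::LL}
We have $\log_2L(n,d)\le(n-1)(n/2)^d$.
\end{Cor}

\begin{remark}
The inequality of \cite{LLperm} reads $\ln L(n,d)\le n^df(d,n)$, where $f(0,r)=\ln r$ and $f(d,r)=\frac1r\sum_{k=1}^rf(d-1,k)$. This averaging halves the function $r-1$, and $\ln r\le(r-1)\ln2$ for integers $r\ge1$. So Corollary~\ref{cor::LL} can also be read off from there.
\end{remark}

\begin{Ex}\label{ex::linear}
Let $n=2^k$, identify $[n]$ with $\ZZ_2^k$, and let $M=\{x:x_0+\dots+x_d=0\}$. If the coordinates of $u$ sum to $a\ne0$, then $B=\prod_i\{u_i,u_i+a\}$ is a subcube of $M$. Let $\cF$ be the family of all Latin hypercubes. Whenever $\bar u$ is the first cell of $B$, the hypercube $M\sd B$ is a witness for $u$. Thus Lemma~\ref{lem::basic} is an equality for every $u\notin M$, and the maximum in Lemma~\ref{lem::sieve} equals $(n-1)(n/2)^d$. To do better we must split $\cF$ into smaller families.
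\end{Ex}

\subsection{Open points and cubical faces}

The next lemma says that open points come almost entirely from boxes of small codimension.

\begin{Lem}\label{lem::forcing}
Let $M\in\cF$, let $u\notin M$, and let $0\le s\le d$ be an integer.
\begin{enumerate}
\item[(a)] The probability that $u$ is open, but that there is no witness $M'$ and box $B$ of $M$ of codimension at most $s$ with $u\in B\subseteq M\sd M'$, is at most $(d+1)(1-\rho)^s2^{-d}$.
\item[(b)] If $u$ lies in no subcube of $M$, then $\PP(u\text{ is open for }M)\le(1-\rho/3)2^{-d}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $y_j=y_j(u)$. For $1\le i\le d$, let $Z_i$ be the event that $u_i$ is the second-to-last element of $\sigma_i$ and $y_i$ is the last. Then $\PP(Z_i)=\rho/2$. The event that $u_i$ precedes $y_i$ but $Z_i$ fails has probability $(1-\rho)/2$. The idea is that under $Z_i$ only two parallel layers are still undecided, so Lemma~\ref{lem::cube} applies.

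\emph{Step 1: a box for each $i$.} Fix $i$. Let $A$ and $A^*$ be the layers of $M$ at $(u_1,\dots,u_{i-1},u_i)$ and at $(u_1,\dots,u_{i-1},y_i)$. They are disjoint, and $v=(u_0,u_{i+1},\dots,u_d)$ lies in $A^*$. Let $\Gamma$ be the component of $v$ in $G(A,A^*)$. For $i<j\le d$, put
\[
N_j=\{x_j:\ x\in\Gamma\text{ and }x_k=u_k\text{ for }i<k<j\}.
\]
The point $v$ and its neighbor in direction $j$ show that $u_j,y_j\in N_j$. Let $J_i=\{j>i:|N_j|\ge3\}$. None of these objects depends on $\sigma$.

For $i<j\le d+1$, let $D_j$ be the set of points of $\Gamma$ that agree with $v$ in the coordinates $i+1,\dots,j-1$ and in all coordinates of $J_i$. We claim that $D_j$ is a product set, with two-element factors in coordinate $0$ and in the coordinates $k\ge j$ outside $J_i$, and with one-element factors elsewhere. We use downward induction on $j$. The set $D_{d+1}$ consists of $v$ and its neighbor in direction $0$. If $j\in J_i$, then $D_j=D_{j+1}$. If $j\notin J_i$, then coordinate $j$ takes only the values $u_j$ and $y_j$ on $D_j$, and the neighbor in direction $j$ of any point of $D_j$ is again in $D_j$. So exchanging $u_j$ and $y_j$ in coordinate $j$ preserves $D_j$. Hence $D_j$ is obtained from $D_{j+1}$ by replacing the factor $\{u_j\}$ with $\{u_j,y_j\}$, which proves the claim.

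Let $B^{(i)}\subseteq[n]^{d+1}$ consist of the two copies of $D_{i+1}$ placed in the layers at $(u_1,\dots,u_{i-1},u_i)$ and $(u_1,\dots,u_{i-1},y_i)$. This is a box containing $u$, of codimension
\[
\kappa_i=i-1+|J_i|.
\]
Every point of $D_{i+1}$ lies in $A$ or in $A^*$, and any two of its points on a common line consist of one point of each. Therefore $B^{(i)}$ is a box of $M$.

\emph{Step 2: witnesses under $Z_i$.} Suppose that $Z_i$ holds and that $M'$ is a witness for $u$. For $a\notin\{u_i,y_i\}$, all cells beginning with $(u_1,\dots,u_{i-1},a)$ precede $\bar u$, so $M$ and $M'$ have the same layer there. The two remaining layers of $M'$ therefore partition $A\cup A^*$. By Lemma~\ref{lem::cube}, they are $A\sd U$ (at $u_i$) and $A^*\sd U$ (at $y_i$) for some union $U$ of components of $G(A,A^*)$. Since $u\in M'\setminus M$, we have $v\in U$, and so $\Gamma\subseteq U$.

This has two consequences. First, $B^{(i)}\subseteq M\sd M'$. Second, the copy of $\Gamma$ in the layer at $(u_1,\dots,u_i)$ lies in $M\sd M'$, so none of its cells precedes $\bar u$. Hence $u_j$ is the first element of $N_j$ in $\sigma_j$ for every $j>i$.

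\emph{Step 3: probabilities.} Let $O_i$ be the event that $u$ is open and $i$ is the least index for which $Z_i$ holds. By Lemma~\ref{lem::basic}, Step 2 and the independence of the orders,
\begin{equation}\label{eq::Oi}
\PP(O_i)\le\Bigl(\frac{1-\rho}2\Bigr)^{i-1}\cdot\frac\rho2\cdot\prod_{j>i}\frac1{|N_j|}
\le2^{-d}\rho\,(1-\rho)^{i-1}(2/3)^{|J_i|}.
\end{equation}
Since $2/3\le1-\rho$, this is at most $2^{-d}(1-\rho)^{\kappa_i}$. The probability that $u$ is open and no $Z_i$ holds is at most $2^{-d}(1-\rho)^d$. By Step 2, the event in (a) implies either that $u$ is open and no $Z_i$ holds, or that $O_i$ holds for some $i$ with $\kappa_i>s$. A union bound proves (a).

In (b), the box $B^{(1)}$ is not a subcube, so $|J_1|\ge1$. Then \eqref{eq::Oi} gives $\PP(O_1)\le\frac23\rho\,2^{-d}$. By Lemma~\ref{lem::basic}, the probability that $u$ is open and $Z_1$ fails is at most $(1-\rho)2^{-d}$. Adding the two bounds proves (b).
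\end{proof}

\begin{Ex}
Let $d=2$ and $i=1$, so that $A$ and $A^*$ are two rows of a Latin square. The component $\Gamma$ is a row cycle, and $N_2$ is the set of its columns. If it has two columns, then $J_1=\emptyset$ and $B^{(1)}$ is an intercalate. Otherwise $J_1=\{2\}$ and $B^{(1)}$ has codimension $1$. In that case $u_2$ must come first among at least three columns, which accounts for the factor $2/3$ in \eqref{eq::Oi}.
\end{Ex}

\subsection{Overlapping boxes}

For the rest of this section, set
\[
s=\lfloor d/20\rfloor,\qquad t=2^{d/2},\qquad b=n^{d+1}2^{-0.65d}.
\]

\begin{Def}
Let $M$ be a Latin hypercube. A box of $M$ is \defn{large} if its codimension is at most $s$. A point outside $M$ is \defn{boxed} if it lies in a large box. A point of $M$ is \defn{crowded} if its $0$-line contains at least two boxed points. A large box is \defn{heavy} if it contains at least $t$ crowded points, and \defn{light} otherwise.
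\end{Def}

\begin{Lem}\label{lem::count}
Every Latin hypercube has at most $b$ large boxes.
\end{Lem}

\begin{proof}
The number of possible direction sets is $\sum_{k\le s}\binom dk\le2^{H(1/20)d}\le2^{0.3d}$, where $H$ is the binary entropy function. By Lemma~\ref{lem::boxes}(a), boxes of $M$ with the same direction set share no point outside $M$. Each large box has at least $2^{d-s}\ge2^{0.95d}$ such points. So there are at most $2^{0.3d}\,n^{d+1}\,2^{-0.95d}=b$ large boxes.
\end{proof}

A box has a description of length $O(d)$, yet it specifies exponentially many points of $M$. This makes it cheap to fix a point in every heavy box.

\begin{Lem}\label{lem::pin}
One can assign to every Latin hypercube $M$ a subset $P(M)\subseteq M$ that meets every heavy box of $M$, in such a way that the number $\Pi$ of distinct sets $P(M)$ satisfies
\[
\log_2\Pi=O\bigl(d^22^{-0.15d}\bigr)(n/2)^d.
\]
\end{Lem}

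\begin{proof}
If $M$ has no heavy box, put $P(M)=\emptyset$. Otherwise, let $B$ be a heavy box and let $z\in B$ be crowded. The $0$-line through $z$ contains a boxed point outside $B$. A large box $B'$ through that point contains $z$ and has $B'_0\ne B_0$, so $B\cap B'=\{z\}$ by Lemma~\ref{lem::boxes}(b). Different choices of $z$ thus give different boxes $B'$. Hence at least $t$ large boxes share a point of $M$ with $B$.

Choose $h=\lceil(b/t)\ln(2b)\rceil$ large boxes of $M$ independently and uniformly at random. By Lemma~\ref{lem::count}, the probability that none of them shares a point of $M$ with a given heavy box is at most $(1-t/b)^h\le1/(2b)$. There are at most $b$ heavy boxes, so some choice works for all of them at once. Fix such a choice, and let $P(M)$ be the set of points of $M$ in the chosen boxes.

For a box $B'$ of $M$, the set $B'\cap M$ is determined by one of its points and the opposite corner of $B'$. Therefore $\Pi\le1+n^{(2d+2)h}$. Finally, $b/t=n\,2^{-0.15d}(n/2)^d\ge1$ and $\ln(2b)=O(d)$, so $h=O(d\,2^{-0.15d})(n/2)^d$.
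\end{proof}

We can now prove the stability theorem.

\Stability

\begin{proof}
Partition the Latin hypercubes in question according to the set $P(M)$ of Lemma~\ref{lem::pin}. Let $\cF$ be a nonempty class, let $P$ be the corresponding set, and let $M\in\cF$. We bound the sum in Lemma~\ref{lem::sieve}.

Every member of $\cF$ contains $P$, so $M\sd M'$ avoids $P$ for each $M'\in\cF$. Since $P$ meets every heavy box of $M$,
\begin{equation}\label{eq::light}
\text{every large box of $M$ contained in $M\sd M'$, with $M'\in\cF$, is light.}
\end{equation}
For $u\notin M$, let $z(u)$ be the point of $M$ on the $0$-line through $u$. We divide the points $u\notin M$ into three types.

\emph{Type 1: $u$ lies in no light box.} By \eqref{eq::light} and Lemma~\ref{lem::forcing}(a), such a point is open with probability at most $(d+1)(1-\rho)^s2^{-d}$. There are at most $n^{d+1}$ of them, so they contribute at most $n(d+1)(1-\rho)^s(n/2)^d$.

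\emph{Type 2: $u$ lies in a light box and $z(u)$ is crowded.} Such a point is determined by a light box and a crowded point of that box. There are therefore at most $bt=n^{d+1}2^{-0.15d}$ of them. By Lemma~\ref{lem::basic}, they contribute at most $n\,2^{-0.15d}(n/2)^d$.

\emph{Type 3: $u$ lies in a light box and $z(u)$ is not crowded.} Then $u$ is the only boxed point on its $0$-line. So the map $u\mapsto z(u)$ is injective on points of this type, and there are at most $n^d$ of them. Subcubes are large, so every subcube through $z(u)$ contains $u$. If $u$ lies in a subcube, it follows from Lemma~\ref{lem::boxes}(a) that $z(u)$ lies in exactly one subcube. By the hypothesis on $M$, this happens for at most $(1-\delta)n^d$ points of Type 3. We apply Lemma~\ref{lem::basic} to these points and Lemma~\ref{lem::forcing}(b) to the others. The contribution of Type 3 is then at most
\[
2^{-d}\Bigl(\bigl(1-\tfrac\rho3\bigr)n^d+\tfrac\rho3(1-\delta)n^d\Bigr)=\Bigl(1-\frac{\rho\delta}3\Bigr)(n/2)^d.
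\]

Lemma~\ref{lem::sieve} now gives
\[
\log_2|\cF|\le\Bigl(1-\frac{\rho\delta}3+n(d+1)(1-\rho)^{\lfloor d/20\rfloor}+n\,2^{-0.15d}\Bigr)(n/2)^d.
\]
There are at most $\Pi$ classes, which adds $O(d^22^{-0.15d})(n/2)^d$ to the logarithm of the total. All three error terms are independent of $\delta$, and their sum is at most $Ce^{-cd}(n/2)^d$ for suitable constants $C,c>0$.
\end{proof}

\section{Latin hypercubes of even and odd order}\label{sect::parity}

We now specialize Theorem~\ref{thm::stability}. For even orders, the matching lower bound is the known one from \eqref{eq::old}. We include its proof in the language of faces.

\begin{Prop}[\cite{KPS}]\label{prop::lower}
If $n$ is even, then $\Omega_n^{(d)}$ has a face that is a cube of dimension $(n/2)^d$ with integral vertices. In particular, $L(n,d)\ge2^{(n/2)^d}$.
\end{Prop}

\begin{proof}
Identify $[n]$ with $\ZZ_{n/2}\times\ZZ_2$, and write the coordinates of a point as $(k_i,e_i)$. Let $A$ and $A^*$ be the sets of points with $\sum_ik_i=0$ and with $\sum_ie_i$ equal to $0$ and $1$, respectively. Both are Latin hypercubes. An edge of $G(A,A^*)$ changes a single $e_i$ and fixes all the $k_i$. So the components correspond to the $(n/2)^d$ solutions of $\sum_ik_i=0$, and Lemma~\ref{lem::cube} applies.
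\end{proof}

\MainResult

\begin{proof}
Part (a) follows from Proposition~\ref{prop::lower} and the case $\delta=0$ of Theorem~\ref{thm::stability}.

For (b), let $M$ be any Latin hypercube of odd order, and fix $x_2,\dots,x_d$. Exactly $n$ points of $M$ have these coordinates, and every subcube of $M$ contains either none or two of them. If each of the $n$ points lay in exactly one subcube, the subcubes would split them into pairs, which is impossible. So at least $n^{d-1}$ points of $M$ fail to lie in exactly one subcube. Theorem~\ref{thm::stability} with $\delta=1/n$ gives the bound.
\end{proof}

Thus, for even $n$, the vertices of one cubical face already account for the leading term of $\log L(n,d)$. The same asymptotics holds for the number of Latin hypercubes up to permutations of symbols and coordinates, because the group of these symmetries has order $(d+1)!\,n!^{d+1}=e^{O(d\log d)}$.

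\Typical

\begin{proof}
Take $C$ and $c$ from Theorem~\ref{thm::stability}, and decrease $c$ if necessary so that $e^{-c}n/2>1$. Put $\varepsilon=Ce^{-cd}$ and $\delta=6\varepsilon/\rho$, so that $\delta\le1$ for large $d$. By Theorem~\ref{thm::stability} and Proposition~\ref{prop::lower}, the probability that at least $\delta n^d$ points of $M$ fail to lie in exactly one subcube is at most $2^{-\varepsilon(n/2)^d}$. This tends to $0$.

Suppose that fewer than $\delta n^d$ points fail. By Lemma~\ref{lem::boxes}(a), every point of $M$ lies in at most $n-1$ subcubes, and every subcube contains $2^d$ points of $M$. Counting incidences shows that the number of subcubes lies between $(1-\delta)(n/2)^d$ and $(1+n\delta)(n/2)^d$.
\end{proof}

\section{Direct estimates for the number of all vertices}\label{sect::vertices}

In this section we drop the integrality condition. The upper bound below is elementary, and it is within a constant factor of the one obtained in \cite{PT} from the upper bound theorem. The lower bound compares two estimates for the maximum of a random linear functional, following the method of Figiel--Lindenstrauss--Milman \cite{FLM} and Barvinok \cite{Barvinok}.

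\AllVertices

\begin{proof}
Let $p=n^{d+1}$, and let $W$ be the space of arrays with all line sums zero. It is the $(d+1)$st tensor power of the hyperplane of vectors in $\mathbb{R}^n$ with sum zero. Hence $\dim W=m$, and the orthogonal projection onto $W$ has all diagonal entries equal to $m/p$. The affine hull of $\Omega_n^{(d)}$ is $\frac1n\mathbf{1}+W$, where $\mathbf{1}$ is the all-ones array. Each vertex is the only point of this affine space that vanishes on some set of $m$ coordinates. Therefore $V(n,d)\le\binom pm\le(ep/m)^m$, which is the upper bound.

For the lower bound, let $g$ be a standard Gaussian vector in $W$, and let $\phi(g)$ be the maximum of $\langle g,X\rangle$ over $X\in\Omega_n^{(d)}$. Since $\langle g,\mathbf{1}\rangle=0$, we always have $\phi(g)\ge0$. Put $\tau^2=2(m/p)\ln(4p)$. Each entry of $g$ has variance $m/p$, so the probability that some entry is less than $-\tau$ is at most $p\cdot\frac1{4p}=\frac14$. The variable $\|g\|^2$ has mean $m$ and variance $2m$, so Chebyshev's inequality gives $\PP(\|g\|^2<m/2)\le8/m\le1/4$. Thus, with probability at least $1/2$, the array $X=\frac1n(\mathbf{1}+g/\tau)$ lies in $\Omega_n^{(d)}$ and satisfies $\langle g,X\rangle\ge m/(2n\tau)$. It follows that
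\[
\EE\,\phi(g)\ge\frac{m}{4n\tau}.
\]

On the other hand, the entries of a vertex $X$ lie in $[0,1]$ and sum to $p/n$, so $\|X\|^2\le p/n$. Hence $\phi(g)$ is the maximum of $V(n,d)$ centered Gaussian variables, each of variance at most $p/n$. The standard bound for such a maximum gives
\[
\EE\,\phi(g)\le\sqrt{2(p/n)\ln V(n,d)}.
\]
Comparing the two estimates and substituting for $\tau^2$, we obtain $\ln V(n,d)\ge m/(64\,n\ln(4p))$.
\end{proof}

\section{Final Remarks}\label{sect::final}

Several questions remain open.

\subsection{Odd Orders}
For odd $n\ge7$, the growth rate of $\log L(n,d)$ lies between $\frac12\sqrt{(n-1)(n-3)}$ and $n/2$. For $n=5$ it lies between $3^{1/3}$ and $5/2$. We do not know whether $\log L(n,d)=o((n/2)^d)$ for odd $n\ge5$. Disjoint subcubes project to disjoint products of two-element sets in $[n]^d$. The growth rate of the largest packing by such products is the Shannon capacity of the line graph of $K_n$, studied in \cite{KOP}, and this suggests one source of difficulty.

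\subsection{Lower-Order Terms and Cubical Faces}
Applying the construction of Proposition~\ref{prop::lower} to every Latin hypercube of order $n/2$ gives $L(n,d)\ge L(n/2,d)\,2^{(n/2)^d}$ for even $n$. So when $4$ divides $n$ and $n\ge8$, the error term in $\log_2L(n,d)$ is at least $(n/4)^d$. It would be interesting to find its true order. Corollary~\ref{cor::typical} also allows the subcubes to overlap in a small fraction of their points. Does almost every Latin hypercube of even order have $(1-o(1))(n/2)^d$ pairwise disjoint subcubes, and hence lie on a cubical face of that dimension?

\subsection{Non-integral Vertices}
For fixed $n$, the two bounds on $\ln V(n,d)$ in Theorem~\ref{thm::vertices} differ by a factor of order $d^2$. The correct order of $\ln V(n,d)/(n-1)^d$ is not determined here for any $n\ge3$.

\end{document}
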